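\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\J}{\mathcal{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ind}{\operatorname{Ind}}
\def\dd{\mathrm{d}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title[Holomorphic normal sections and the index of minimal tori]{On holomorphic normal sections and the index of minimal $2$-tori in the $4$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kusner and Wang showed that the Clifford torus, whose Morse index is $6$, is the unique minimal $2$-torus of least index in $S^4$. This note gives a short proof. If a minimal torus spans a great $m$-sphere, its index is at least $m+1$ plus the number of independent holomorphic sections of its complexified normal bundle, and in $S^4$ that number is at least $2$. The proof needs no adapted frames, twistor theory or Riemann--Roch theorem.
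\end{abstract}

\maketitle

\section{Introduction}

Index estimates for minimal surfaces in the unit sphere $S^n$ go back to Simons \cite{Simons}, who found that the normal parts of constant vectors are unstable directions. Urbano \cite{Urbano} used these fields to characterize the Clifford torus in $S^3$ by its index, a result on which Marques and Neves \cite{MN} relied in proving the Willmore conjecture. Kusner and Wang extended the characterization to tori of codimension $2$:

\begin{theorem}[{\cite[Theorem 1.1]{KW}}]\label{thm-main}
Every minimal immersion $f:T^2\to S^4$ satisfies $\Ind(f)\geq6$. The index equals $6$ exactly when $f$ is congruent to the Clifford torus in a great $S^3\subset S^4$.
\end{theorem}

The proof in \cite{KW} has two branches. When the quartic Hopf differential $\mathcal H$ is nonzero, it applies a Simons-type identity to the real and imaginary parts of the Calabi differential $\Omega\,\dd z^2$ and to their rotations by the normal complex structure $\J$. A computation in an adapted frame then shows that, for a full torus, one of the rotated sections is not a Simons field. Tori in $S^3$ are referred to Urbano's theorem. When $\mathcal H\equiv0$, the proof uses Ejiri's second variation formula \cite{Ejiri}, the Riemann--Roch theorem, and the area bound $12\pi$ that comes from the twistor lift.

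More recently, Bernstein and Ketover \cite{BK} proved $\Ind\geq 6$ for all closed orientable minimal surfaces in $S^4$ other than great spheres, by averaging over $\J$-rotated Simons fields. They do not treat the case of equality. Carlotto, Li and Wang \cite{CLW} have characterized the Veronese surface by its index $5$.

Our simplification is to leave the test sections complex. Holomorphic normal sections are unstable because of a sign in the second variation formula. They are independent of the nonconstant Simons fields because those fields are not holomorphic. If $f$ spans a great $S^m$ and $\OO$ is the space of holomorphic normal sections, this gives
\[
\Ind(f)\geq m+1+\dim_{\CC}\OO .
\]
In $S^4$ a few lines show that $\dim_{\CC}\OO\geq2$. So the index is at least $6$, and at least $7$ for a full torus, whether or not $\mathcal H$ vanishes.

Several ingredients are borrowed. Testing with $\Omega$ and $\J\Omega$ is the idea of \cite{KW}. The complex form of the second variation is due to Micallef \cite{Micallef}, and counting holomorphic sections to bound an index is familiar from \cite{Ejiri,MM,MU}. The rotated Simons fields in Lemma \ref{lem-two} are those of \cite{BK}, and their holomorphicity when $\mathcal H\equiv0$ is implicit in \cite{Ejiri,MU}. For tori in $S^3$ we follow Urbano's balancing argument, which we write out instead of quoting his theorem. Beyond classical surface theory and the second variation formula, the only result quoted in the proof of Theorem \ref{thm-main} is Hersch's balancing lemma.

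\subsection{Plan of the paper}
Section 2 establishes the inequality above, and Section 3 deduces Theorem \ref{thm-main}. Section 4, which is not needed for the theorem, records what the same count gives in higher codimension.

\section{Minimal tori in $S^n$}

Let $f:T^2=\CC/\Lambda\to S^n\subset\R^{n+1}$ be a conformal minimal immersion, with coordinate $z=x+iy$. Let $S^m$ be the smallest great sphere containing its image. A torus cannot cover $S^2$, so $f$ is not totally geodesic and $m\geq3$.

We extend $\<\cdot,\cdot\>$ complex bilinearly and put $|v|^2=\<v,\bar v\>$. A \emph{section} means a smooth section of the complexified normal bundle, and $\nabla$ is the normal connection. Dimensions are complex unless we say otherwise.

\subsection{The structure equations and holomorphic sections}
Put $\lambda=|f_z|^2$ and $\Omega=f_{zz}^\perp$. At each point of $T^2$, a vector $v\in\CC^{n+1}$ splits as
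\begin{equation}\label{eq-split}
v=\<v,f\>f+v^\top+v^\perp,\qquad
v^\top=\lambda^{-1}\big(\<v,f_{\bar z}\>f_z+\<v,f_z\>f_{\bar z}\big).
\end{equation}
For any section $\psi$, the structure equations and the Codazzi equation read
\begin{equation}\label{eq-structure}
\begin{aligned}
f_{z\bar z}&=-\lambda f, &\qquad (\lambda^{-1}f_z)_z&=\lambda^{-1}\Omega,\\
\psi_z&=\nabla_z\psi-\lambda^{-1}\<\psi,\Omega\>f_{\bar z}, &\qquad \nabla_{\bar z}\Omega&=0.
\end{aligned}
\end{equation}
Since $\partial_z$ is defined on all of $T^2$, so is $\Omega$. It is therefore a nonzero element of the space of \emph{holomorphic sections}
\[
\OO:=\{\psi:\nabla_{\bar z}\psi=0\}.
\]
As $f$ is real analytic, $\Omega$ is nonzero on a dense set.

\subsection{The second variation in a complex coordinate}
The second variation of area \cite{Simons} is $Q(\psi)=q(\psi)-2\int|\psi|^2\,\dd A$, where
\begin{equation}\label{eq-q}
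q(\psi):=\int_{T^2}\big(|(\dd\psi)^\perp|^2-|(\dd\psi)^\top|^2\big)\,\dd A .
\end{equation}
The Morse index $\Ind(f)$ is the index of $Q$ on real normal fields. We regard $Q$ and $q$ as Hermitian forms on complex sections, which does not change the index. Since $Q(\psi)<q(\psi)$ for $\psi\neq0$,
\begin{equation}\label{eq-test}
\Ind(f)\geq\dim W\quad\text{for every space $W$ of sections on which $q\leq0$.}
\end{equation}

\begin{lemma}[cf.\ \cite{Micallef}]\label{lem-q}
Every section $\psi$ satisfies
\[
q(\psi)=4\int_{T^2}\big(|\nabla_{\bar z}\psi|^2-\lambda^{-1}|\<\psi,\Omega\>|^2\big)\,\dd x\,\dd y .
\]
In particular, $q\leq0$ on $\OO$.
\end{lemma}

\begin{proof}
In the coordinate $z$, the definition \eqref{eq-q} becomes
\[
q(\psi)=2\int_{T^2}\big(|\psi_z^\perp|^2+|\psi_{\bar z}^\perp|^2-|\psi_z^\top|^2-|\psi_{\bar z}^\top|^2\big)\,\dd x\,\dd y .
\]
Add $2\int(|\psi_{\bar z}|^2-|\psi_z|^2)\,\dd x\,\dd y$, which vanishes by integration by parts. The result is $4\int(|\psi_{\bar z}^\perp|^2-|\psi_z^\top|^2)\,\dd x\,\dd y$, and $|\psi_z^\top|^2=\lambda^{-1}|\<\psi,\Omega\>|^2$ by \eqref{eq-structure}.
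\end{proof}

Polarizing and integrating by parts, we also get
\begin{equation}\label{eq-polar}
q(\psi,\phi)=-4\int_{T^2}\big\<\nabla_z\nabla_{\bar z}\psi+\lambda^{-1}\<\psi,\Omega\>\bar\Omega,\ \bar\phi\big\>\,\dd x\,\dd y .
\end{equation}

\subsection{The fields of Simons}
Let $\EE:=\{E^\perp:E\in\CC^{n+1}\}$. Part (1) of the next lemma is Simons' observation.

\begin{lemma}\label{lem-E}
Let $E\in\CC^{n+1}$.
\begin{enumerate}
\item $q(E^\perp,\phi)=0$ for every section $\phi$.
\item $E^\perp\in\OO$ if and only if $\<E,f\>\equiv0$, and then $E^\perp=E$. In particular, $E^\perp\equiv0$ only for $E=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiate \eqref{eq-split} with $v=E$ and take normal parts:
\begin{equation}\label{eq-E}
\nabla_{\bar z}E^\perp=-\<E,\lambda^{-1}f_z\>\,\bar\Omega .
\end{equation}
Since $\nabla_z\bar\Omega=0$, equations \eqref{eq-structure} give $\nabla_z\nabla_{\bar z}E^\perp=-\lambda^{-1}\<E^\perp,\Omega\>\bar\Omega$. Now (1) follows from \eqref{eq-polar}.

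If $E^\perp\in\OO$, then $\<E,f_z\>\equiv0$ by \eqref{eq-E}, and applying $\partial_{\bar z}$ gives $\<E,f\>\equiv0$. Conversely, if $\<E,f\>\equiv0$, then $E$ is everywhere normal, so $E^\perp=E$ is constant and hence holomorphic.
\end{proof}

\begin{proposition}\label{prop-count}
$\Ind(f)\geq\dim(\EE+\OO)=m+1+\dim\OO$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem-q} and \ref{lem-E}(1), $q\leq0$ on $\EE+\OO$, so \eqref{eq-test} applies. By Lemma \ref{lem-E}(2), $\dim\EE=n+1$ and $\dim(\EE\cap\OO)=n-m$.
\end{proof}

\section{Minimal tori in $S^4$}

\subsection{The index estimate}
Now let $n=4$. The real normal bundle is an oriented plane bundle, so rotation through $\pi/2$ defines a parallel endomorphism $\J$ with $\J^2=-1$. We extend $\J$ complex linearly; it preserves $\OO$.

\begin{lemma}\label{lem-two}
$\dim\OO\geq2$.
\end{lemma}

\begin{proof}
Otherwise $\OO=\CC\Omega$, so $\J\Omega=i\Omega$ after replacing $\J$ by $-\J$ if necessary. Conjugating gives $(\J+i)\bar\Omega=0$. By \eqref{eq-E}, the real linear map
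\[
\R^5\ni E\longmapsto \J E^\perp+iE^\perp
\]
then takes values in $\OO$. Its imaginary part $E\mapsto E^\perp$ is injective by Lemma \ref{lem-E}(2). This is impossible, because $\OO$ has real dimension $2$.
\end{proof}

Together with Proposition \ref{prop-count}, this proves
\begin{equation}\label{eq-main}
\Ind(f)\geq m+3\geq6 .
\end{equation}

\subsection{The case of equality}
By \eqref{eq-main}, a torus of index $6$ lies in a great $3$-sphere. So in this subsection we assume that $f$ maps into $S^3=S^4\cap\R^4$. Let $\nu$ be its unit normal in $S^3$, and let $S=|\mathrm{II}|^2$. The section $\nu$ is parallel, so for real functions $u,v$ we have
\begin{equation}\label{eq-scalar}
q(u\nu,v\nu)=\int_{T^2}\big(\<\dd u,\dd v\>-Suv\big)\,\dd A .
\end{equation}
The function $\<\Omega,\nu\>$ is holomorphic, hence a nonzero constant, and so $S>0$. The Gauss equation $2K=2-S$ and the Gauss--Bonnet theorem give $\int S\,\dd A=\int 2\,\dd A$.

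We use Hersch's lemma in the following form (\cite{Hersch}, \cite[p.~274]{LY}): \emph{for an immersion $f$ of a closed surface into $S^3$ and a smooth weight $w>0$, there is a M\"obius transformation $\gamma$ of $S^3$ with $\int w\,(\gamma\circ f)\,\dd A=0$.} Recall that any M\"obius transformation multiplies the round metric by $(1-|a|^2)/(1+\<a,\cdot\>)^2$ for some $a\in\R^4$ with $|a|<1$.

\begin{lemma}[cf.\ \cite{Urbano}]\label{lem-flat}
If $\Ind(f)=6$, then $S\equiv2$.
\end{lemma}

\begin{proof}
Since $q(\nu)<0$, the space $W=\EE\oplus\CC\nu$ has dimension $6$, and $q\leq0$ on it. Choose $\gamma$ for the weight $S$, and write $F=\gamma\circ f=(F_1,\dots,F_4)$. Then $q(F_j\nu,\nu)=0$ by \eqref{eq-scalar}.

If $q(F_j\nu)\leq0$, then $q\leq0$ on $W+\CC F_j\nu$, so $F_j\nu\in W$ by \eqref{eq-test}. Being $q$-orthogonal to $\nu$, this section then lies in $\EE$. Hence for each $j$,
\begin{equation}\label{eq-alt}
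q(F_j\nu)\geq0,\quad\text{with equality only if } F_j\nu\in\EE .
\end{equation}

Let $a$ be the vector belonging to $\gamma$, and put $u=\<a,f\>$. From $\Delta u=-2u$ and $|\dd u|^2=|a|^2-u^2-|a^\perp|^2$ we get
\[
\Delta\log(1+u)=\frac{1-|a|^2+|a^\perp|^2}{(1+u)^2}-1 .
\]
The left side integrates to zero, and therefore
\begin{align*}
\sum_{j=1}^4q(F_j\nu)=\int_{T^2}\big(|\dd F|^2-S\big)\,\dd A
&=2\int_{T^2}\Big(\frac{1-|a|^2}{(1+u)^2}-1\Big)\dd A\\
&=-2\int_{T^2}\frac{|a^\perp|^2}{(1+u)^2}\,\dd A .
\end{align*}
Comparing with \eqref{eq-alt}, we find that $a^\perp\equiv0$ and that every $F_j\nu$ lies in $\EE$. The first fact gives $a=0$ by Lemma \ref{lem-E}(2), so $\gamma$ is an isometry and $\Delta F=-2F$. The second gives $\Delta F=-SF$ by Lemma \ref{lem-E}(1) and \eqref{eq-scalar}. Thus $S\equiv2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The inequality is \eqref{eq-main}. By Lemma \ref{lem-flat}, it remains to compute the index of the tori in $S^3$ with $S\equiv2$, one of which is the Clifford torus.

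For such a torus $K\equiv0$, so $\log\lambda$ is harmonic and hence constant. Since $\<\Omega,\nu\>$ is constant too, we may multiply $z$ by a constant so that the two fundamental forms become $\frac12(\dd x^2\pm\dd y^2)$. These forms determine $f$ up to congruence, so we may take
\[
f=\tfrac1{\sqrt2}\,(e^{ix},e^{iy},0),\qquad \Lambda\subset2\pi\Z^2 .
\]
With $e_5$ the constant unit normal, we have
\[
Q(u\nu+ve_5)=\int_{T^2}\big(|\dd u|^2-4|u|^2+|\dd v|^2-2|v|^2\big)\,\dd A .
\]
The eigenvalues of $-\Delta$ are $2|\xi|^2$, where $\xi$ runs over the lattice $\Lambda^*=\{\xi\in\R^2:\xi\cdot\Lambda\subset2\pi\Z\}\supset\Z^2$. Hence
\[
\Ind(f)=\#\{\xi\in\Lambda^*:|\xi|^2<2\}+\#\{\xi\in\Lambda^*:|\xi|^2<1\}.
\]
If $\Lambda=2\pi\Z^2$, then $f$ is the Clifford torus and its index is $5+1=6$. Otherwise $\Lambda^*$ also contains a nonzero point of $[-\frac12,\frac12]^2$, and the index exceeds $6$.
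\end{proof}

\section{Remarks on the higher codimension case}

Lemma \ref{lem-two} is an instance of a parity rule. We need the following special case of a theorem of Atiyah \cite{Atiyah} and Mumford \cite{Mumford}: \emph{for a smooth map $B:T^2\to\mathfrak{so}(k,\CC)$, the parity of the dimension of the kernel of $\partial_{\bar z}+tB$ on $C^\infty(T^2,\CC^k)$ does not depend on $t$.} As in the introduction, $\mathcal H=\<\Omega,\Omega\>\,\dd z^4$.

\begin{proposition}\label{prop-n}
Let $f:T^2\to S^n$ be a minimal torus spanning a great $S^m$. Then $\Ind(f)\geq n+2$. If $m$ is even, or if $\mathcal H\equiv0$, then $\Ind(f)\geq n+3$.
\end{proposition}

\begin{proof}
The space $\OO$ contains $n-m$ independent constant sections, as well as $\Omega$, which is orthogonal to them. So $\dim\OO\geq n-m+1$, and Proposition \ref{prop-count} gives $\Ind(f)\geq\dim(\EE+\OO)\geq n+2$.

Extend $\nabla$ to a metric connection $D$ on $T^2\times\R^{n+1}$ by declaring $f$, $f_x/|f_x|$ and $f_y/|f_y|$ to be parallel. Then $D_{\bar z}=\partial_{\bar z}+B$ with $B$ skew-symmetric. The kernels of $D_{\bar z}$ and $\partial_{\bar z}$ have dimensions $\dim\OO+3$ and $n+1$, so $\dim\OO\equiv n\pmod 2$. For even $m$ this forces $\dim\OO\geq n-m+2$, and hence $\Ind(f)\geq n+3$.

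Suppose $\mathcal H\equiv0$. Then $\Omega$ lies in the kernel of $q$ by \eqref{eq-polar}. So does $\bar\Omega$, since $q$ extends a real form. Thus $q\leq0$ on $\EE+\OO+\CC\bar\Omega$, and we are done unless $\bar\Omega\in\EE+\OO$. In that case \eqref{eq-E} shows that $\nabla_{\bar z}\bar\Omega$ is a smooth multiple of $\bar\Omega$. By \eqref{eq-structure}, the five vectors $f,f_z,f_{\bar z},\Omega,\bar\Omega$ then satisfy a closed linear first-order system, so their span is constant and $m\leq4$. In $S^3$ the condition $\mathcal H\equiv0$ would force $\Omega\equiv0$. Hence $m=4$, which is even.
\end{proof}

\begin{remark}
The bound $n+2$, and the bound $n+3$ for $\mathcal H\equiv0$, are due to Kusner and Wang \cite[Theorems 3.1 and 3.5]{KW}. They conjecture that the Clifford torus is the only closed orientable minimal surface of index $n+2$ in $S^n$ \cite[Conjecture 4.6]{KW}. Proposition \ref{prop-n} shows that no torus with $m$ even is a counterexample. It does not decide the case of odd $m\geq5$ with $\mathcal H\neq0$.
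\end{remark}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Atiyah} M. F. Atiyah, \emph{Riemann surfaces and spin structures}, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 47--62.

\bibitem{BK} J. Bernstein and D. Ketover, \emph{Orientable minimal submanifolds of low index in the sphere}, arXiv:2609.23873.

\bibitem{CLW} A. Carlotto, Y. Li and Z. Wang, \emph{Morse index characterization of the Veronese projective plane}, arXiv:2610.35820.

\bibitem{Ejiri} N. Ejiri, \emph{The index of minimal immersions of $S^2$ into $S^{2n}$}, Math. Z. 184 (1983), 127--132.

\bibitem{Hersch} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1645--1648.

\bibitem{KW} R. Kusner and P. Wang, \emph{On the index of minimal $2$-tori in the $4$-sphere}, J. Reine Angew. Math. (2024); arXiv:1803.01615.

\bibitem{LY} P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982), 269--291.

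\bibitem{MN} F. C. Marques and A. Neves, \emph{Min-max theory and the Willmore conjecture}, Ann. of Math. (2) 179 (2014), 683--782.

\bibitem{Micallef} M. J. Micallef, \emph{Stable minimal surfaces in Euclidean space}, J. Differential Geom. 19 (1984), 57--84.

\bibitem{MM} M. J. Micallef and J. D. Moore, \emph{Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes}, Ann. of Math. (2) 127 (1988), 199--227.

\bibitem{MU} S. Montiel and F. Urbano, \emph{Second variation of superminimal surfaces into self-dual Einstein four-manifolds}, Trans. Amer. Math. Soc. 349 (1997), 2253--2269.

\bibitem{Mumford} D. Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 181--192.

\bibitem{Simons} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. (2) 88 (1968), 62--105.

\bibitem{Urbano} F. Urbano, \emph{Minimal surfaces with low index in the three-dimensional sphere}, Proc. Amer. Math. Soc. 108 (1990), 989--992.

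\end{thebibliography}
\end{document}
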